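\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\la{\langle}
\def\ra{\rangle}
\def\i{\mathrm{i}}
\def\dd{\,\mathrm{d}}
\def\k{\kappa}
\def\t{\theta}
\def\l{\lambda}
\def\s{\sigma}
\def\g{\gamma}
\def\ve{\varepsilon}
\def\CD{\mathcal D}
\def\CH{\mathcal H}
\def\CL{\mathcal L}
\def\CN{\mathcal N}
\def\RR{\mathbb R}
\def\SS{\mathbb S}
\def\ZZ{\mathbb Z}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\one{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Sharp $L^q$ bounds for $h$-harmonics associated to reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dunkl operators, $h$-harmonics, projection operator, restriction theorem, Ces\`aro means}
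\subjclass[2020]{33C52, 42B10; Secondary 33C55, 42B08, 42C10}

\begin{abstract}
The $h$-harmonics of a finite reflection group are orthogonal with respect to an invariant weight
on the unit sphere. For every such group, every nonnegative multiplicity function and every
$2\le q\le\infty$, we find the exact order of the $L^2\to L^q$ norm of the projection onto the
$h$-harmonics of degree $n$. It depends on two numbers, the largest total multiplicity of the mirrors
through a line and of those through a plane. As applications, we obtain the exact range of the
Stein--Tomas theorem for the Dunkl transform, endpoint included, and the critical index of the Ces\`aro
means in a range of $L^p$ spaces that is wider than the known one even for $\ZZ_2^d$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite reflection group $G$ on $\RR^d$, a system $R_+$ of positive roots of unit length, and a
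$G$-invariant multiplicity function $v\mapsto \k_v\ge0$. With $s_v$ the reflection in the mirror $v^\perp$,
the operators introduced by Dunkl \cite{D89} are
$$
 \CD_if(x)=\partial_if(x)+\sum_{v\in R_+}\k_v\frac{f(x)-f(s_vx)}{\la x,v\ra}v_i,\qquad 1\le i\le d.
$$
They commute, and a unique degree preserving linear map $V_\k$ on polynomials, the intertwining
operator, satisfies $V_\k1=1$ and $\CD_iV_\k=V_\k\partial_i$. Polynomials annihilated by
$\Delta_h=\sum_i\CD_i^2$ are called $h$-harmonics. Let $\CH_n$ be the space of those that are
homogeneous of degree $n$, and put
$$
   h(x)=\prod_{v\in R_+}|\la x,v\ra|^{\k_v},\qquad \g=\sum_{v\in R_+}\k_v .
$$
We write $L^q=L^q(\SS^{d-1},h^2\dd S)$. The space $L^2$ is the orthogonal sum of the $\CH_n$, and the
kernel of the projection $\proj_n:L^2\to\CH_n$ is obtained by applying $V_\k$ to a Gegenbauer polynomial.

For this reason, sharp results on $h$-harmonic expansions have been sought through explicit formulas for
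$V_\k$. This is the motivation given by Xu \cite{X18} for his integral formula for dihedral groups, which
was taken further by De Bie and Lian \cite{DBL}. For general groups $V_\k$ is known to be positive
\cite{R99}, and recent work on its kernel and its representing measures can be found in \cite{JJLW,L}.

A basic problem of the sharp theory is the size of $\proj_n$ as an operator from $L^2$ to $L^q$. For
$\k=0$ it was solved by Sogge \cite{S86}. For $G=\ZZ_2^d$, Dai and Xu \cite{DaX09} used the
explicit $V_\k$ to prove upper bounds for all $q$, and showed that these are attained when $q$ is large.
We solve the problem for all groups and all $q$. For a subspace $E\subset\RR^d$ define
$$
  \g(E)=\sum_{v\in R_+,\ v\perp E}\k_v,\qquad \g_j=\max_{\dim E=j}\g(E),\qquad
  \s_j=\frac{d-2}2+\g_j,\quad j=1,2.
$$

\begin{thm}\label{thm:main}
Let $d\ge3$, $2\le q\le\infty$ and $t=\frac12-\frac1q$. For every $G$ and every $\k\ge0$,
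$$
  \|\proj_n\|_{L^2\to L^q}\sim n^{e(t)},\qquad e(t):=\max\Big\{\s_2t,\ (2\s_1+1)t-\frac12\Big\},
$$
with constants independent of $n\ge1$.
\end{thm}

The two expressions in $e(t)$ agree at
$$
   q_*=2+\frac2{2\s_1-\s_2},\qquad t_*=\frac1{2(2\s_1+1-\s_2)}.
$$
The second comes from functions concentrated at a point of the sphere, the first from functions concentrated
along a great circle. A great circle lies on fewer mirrors than a point may, which is why two constants appear.
The upper bound of \cite{DaX09} has $\s_1$ in place of $\s_2$. It is therefore not sharp for
$2<q<2+2/\s_1$ as soon as at most one of the $d$ parameters of $\ZZ_2^d$ vanishes. For the icosahedral group,
to give another example, $\s_1=\frac12+5\k$ and $\s_2=\frac12+\k$.

Our first application concerns the Dunkl transform, whose kernel is
$E_\k(x,\i\xi)=V_\k[e^{\i\la\cdot,\xi\ra}](x)$. Define the extension operator by
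$$
  \mathcal Ef(x)=\int_{\SS^{d-1}}f(\xi)E_\k(x,\i\xi)h^2(\xi)\dd S(\xi),\qquad x\in\RR^d.
$$

\begin{thm}\label{thm:restriction}
Let $d\ge2$. The operator $\mathcal E$ is bounded from $L^2(\SS^{d-1},h^2)$ to $L^q(\RR^d,h^2)$ if and only if
$$
   q\ge2+\frac{2}{\frac{d-1}2+2\g-\g_1}.
$$
\end{thm}

The known range is that of Stein and Tomas \cite{T} in dimension $d+2\g$, namely
$q\ge2+2/(\frac{d-1}2+\g)$; see \cite{DY}. By Theorem \ref{thm:restriction} it is optimal only when $\g_1=\g$.
For the dihedral group with $k\ge2$ mirrors and constant multiplicity $\k$, the correct denominator is
$\frac12+(2k-1)\k$ rather than $\frac12+k\k$. The closest earlier result that we know is due to Mandel and
Oliveira e Silva \cite{MO}, who found the sharp range for the Fourier transform of
$O(k_1)\times O(k_2)$-invariant functions. This corresponds to invariant functions for $G=\ZZ_2^2$ with
$\k_i=(k_i-1)/2$, and the exponents agree.

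The second application concerns the Ces\`aro means
$$
  S_n^\delta=\sum_{j=0}^n\frac{A_{n-j}^\delta}{A_n^\delta}\proj_j,\qquad A_n^\delta=\binom{n+\delta}{n}.
$$

\begin{thm}\label{thm:cesaro}
Let $d\ge3$, $1\le p\le\infty$, $t=|\frac1p-\frac12|$ and $\delta\ge0$. The operators $S_n^\delta$ are uniformly
bounded on $L^p$ if $\delta>e(t)$, and they are not if $\delta<(2\s_1+1)t-\frac12$. In particular,
$(2\s_1+1)t-\frac12$ is the critical index whenever $t\ge t_*$.
\end{thm}

For $\ZZ_2^d$ this index was found in \cite{DaX09} for $t\ge1/(2\s_1+2)$. We do not determine it for
$0<t<t_*$. When $\k=0$, that question is the Bochner--Riesz problem on the sphere.

The proofs use no formula for $V_\k$. Positivity alone gives Sogge's estimate with $\g$ in place of
both $\g_1$ and $\g_2$. Near a point of the sphere, the Dunkl Laplacian is conjugate, up to a bounded operator, to
that of the stabilizer of the point, and this lowers $\g$ to $\g_1$. On dyadic shells around the point the
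stabilizers fix a plane, which brings in $\g_2$. An energy estimate in the radial variable then adds up the
shells without a logarithmic loss. Several tools are standard: analytic interpolation as in \cite{S86},
estimates for approximate eigenfunctions as in \cite{KTZ}, and the passage from $L^2$ estimates to summability as
in \cite{F,S87}. Spectral clusters near conic points were studied, for polygons, in \cite{BFM}.

Section 2 collects the background. Section 3 contains the estimates that follow from positivity, and Section 4 the
reduction to stabilizers. The upper and lower bounds of Theorem \ref{thm:main} are proved in Sections 5 and 6,
and the two applications in Sections 7 and 8.

\section{Reflection symmetry on the sphere}

Except in Section 7, we assume $d\ge3$ and write $\SS=\SS^{d-1}$. We put
$$
   \l=\frac{d-2}2+\g,\qquad D=2\s_1+1 .
$$
The letters $q$ and $t$ are always related by $t=\frac12-\frac1q$, with or without subscripts. Note that
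$Dt_*<1$. We write $|A|=\int_Ah^2\dd S$, and $\|f\|_{q,A}$ for the norm of $\one_Af$ in $L^q$. The cap with
center $x$ and geodesic radius $r$ is $B(x,r)$. Implied constants may depend on $G$, $\k$, $q$ and on
exponents called $M$. Facts quoted without reference can be found in \cite{DaX,DX}.

\subsection{The spherical Dunkl Laplacian}
In polar coordinates $\Delta_h=\partial_r^2+(2\l+1)r^{-1}\partial_r-r^{-2}\CL$, where
\begin{equation}\label{eq:L}
  \CL u=-h^{-2}\dv(h^2\nabla u)+\sum_{v\in R_+}\k_v\frac{u-u\circ s_v}{\la x,v\ra^2}
\end{equation}
and the derivatives are those of the sphere. The operator $\CL$ is symmetric on $C^\infty(\SS)$, it equals
$n(n+2\l)$ on $\CH_n$, and
\begin{equation}\label{eq:form}
 \la\CL u,u\ra=\int_\SS\Big(|\nabla u|^2+\frac12\sum_{v\in R_+}\k_v\frac{|u-u\circ s_v|^2}{\la x,v\ra^2}\Big)h^2\dd S.
\end{equation}

\subsection{Zonal kernels}
By \cite{R99}, $V_\k f(x)=\int f\dd\mu_x$, where $\mu_x$ is a probability measure on the convex hull of $Gx$.
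Together with the formula for the kernel of $\proj_n$ in \cite{X97}, this shows that for a rapidly decreasing
function $m$, the operator $T_m=\sum_jm(j+\l)\proj_j$ has the kernel
\begin{equation}\label{eq:kernel}
 \frac1{|\SS|}\int k_m(\la\eta,y\ra)\dd\mu_x(\eta),\qquad
 k_m=\sum_{j\ge0}m(j+\l)\frac{j+\l}{\l}C_j^\l .
\end{equation}
Here $\la\eta,y\ra$ is a convex combination of the numbers $\cos\dist(wx,y)$, $w\in G$. We shall use the bounds
\cite[\S7.33]{Sz}
\begin{equation}\label{eq:gegen}
 \Big|\frac{j+\l}\l C_j^\l(\cos\t)\Big|\ls(1+j)^{2\l}\ \ (0\le\t\le\pi),\qquad
 \ls(1+j)^\l\t^{-\l}\ \ (0<\t\le\tfrac\pi2).
\end{equation}

\begin{lem}\label{lem:wave}
Let $m(s)=\int a(\tau)e^{\i s\tau}\dd\tau$, where $a$ is smooth, even and supported in $[-r,r]$, $r\le1$. Then
$k_m(\cos\t)=0$ for $r<\t\le\pi$. If moreover $a(\tau)=0$ for $|\tau|\le r/4$, then
$|k_m(\cos\t)|\ls r^{-2\l}\|a\|_\infty$ for $\t\le r/8$.
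\end{lem}

\begin{proof}
For $\operatorname{Im}z>0$, the generating function of the Gegenbauer polynomials gives
$$
 \Phi(z):=\sum_{j\ge0}\frac{j+\l}\l C_j^\l(\cos\t)e^{\i(j+\l)z}
   =\frac{e^{\i\l z}(1-e^{2\i z})}{(1-2e^{\i z}\cos\t+e^{2\i z})^{\l+1}},
$$
and $k_m(\cos\t)=\lim_{\ve\downarrow0}\int a(\tau)\Phi(\tau+\i\ve)\dd\tau$. For $|\tau|<\t$ the boundary value of
$\Phi$ is the odd function $-2\i\sin\tau\,(2\cos\tau-2\cos\t)^{-\l-1}$. This proves the first claim. For
$\t\le r/8$ and $r/4\le|\tau|\le r$ we have $|\Phi(\tau)|\ls r^{-2\l-1}$, which proves the second.
\end{proof}

\subsection{Spherical caps}
For $r\le1$ we have $|B(x,r)|\sim r^{d-1}\prod_v(|\la x,v\ra|+r)^{2\k_v}$. The mirrors within a sufficiently
small fixed distance of $x$ contain a common line, so their multiplicities add up to at most $\g_1$. Hence,
for $\rho\le r\le1$,
\begin{equation}\label{eq:vol}
  |B(x,r)|\ls\Big(\frac r\rho\Big)^D|B(x,\rho)|,\qquad
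  |B(x,r)|\ls\Big(1+\frac{\dist(x,y)}r\Big)^{2\g}|B(y,r)|.
\end{equation}
The next inequality is of a known type \cite[Chapter 5]{DaX}; we include the short proof.

\begin{lem}\label{lem:nik}
Let $P$ be a polynomial of degree at most $n$, $n\ge1$. For $1\le q<\infty$ and $M\ge0$,
$$
  |P(x)|^q\ls\frac1{|B(x,1/n)|}\int_\SS\frac{|P(y)|^q}{(1+n\dist(x,y))^{M}}h^2(y)\dd S(y).
$$
In particular, $\|P\|_\infty\ls n^{D/q}\|P\|_q$.
\end{lem}

\begin{proof}
We may take $n$ to be an integer. With $\t=\dist(x,y)$, the function
$Q(y)=(\sin\frac{n\t}2/(n\sin\frac\t2))^{2b}$ is a polynomial of degree less than $bn$, with $Q(x)=1$ and
$Q(y)\ls(1+n\t)^{-2b}$. Let $|PQ|$ attain its maximum $A\ge|P(x)|$ at $y_0$. By Bernstein's inequality on great
circles, $|PQ|\ge A/2$ on $B(y_0,c/n)$. On this cap $|P|\gs A(1+n\dist(x,y_0))^{2b}$. Integrate over it, use
\eqref{eq:vol}, and choose the integer $b$ with $2bq\ge M+2\g$.
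\end{proof}

\section{Estimates in terms of the total multiplicity}

Put $t_\l=1/(2\l+2)$, so that $(2\l+1)t_\l-\frac12=\l t_\l$.

\begin{prop}\label{prop:ST}
Let $Y\in\CH_n$, $n\ge1$.
\begin{enumerate}
\item[(i)] For $t_\l\le t\le\frac12$, $\|Y\|_q\ls n^{(2\l+1)t-1/2}\|Y\|_2$.
\item[(ii)] If $G$ fixes $y\in\SS$, then $\|Y\|_{2,B(y,r)}\ls r^{1/2}\|Y\|_2$ for all $r>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a smooth even $a$, supported in $[-\frac12,\frac12]$, such that $\psi(s)=\int a(\tau)e^{\i s\tau}\dd\tau$
is nonnegative and $\psi(0)=1$. Let $N=n+\l$ and $K=T_m$ with $m(s)=\psi(s-N)+\psi(s+N)$. Then
$\|\proj_nf\|_2^2\le\la Kf,f\ra$.

Let $\phi$ be smooth and even, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$, and let
$2^{\nu_1}\sim N$. Split $a$ into the pieces $a(\tau)(\phi(2^\nu\tau)-\phi(2^{\nu+1}\tau))$, $0\le\nu<\nu_1$, and
$a(\tau)\phi(2^{\nu_1}\tau)$. Let $\psi_\nu$, $K_\nu$ and $k_\nu$ be the corresponding pieces of $\psi$, $K$
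and $k_m$. Then $|\psi_\nu(s)|\ls2^{-\nu}(1+2^{-\nu}|s|)^{-M}$ for every $M$, so
$\|K_\nu\|_{2\to2}\ls2^{-\nu}$. By Lemma \ref{lem:wave} and \eqref{eq:gegen},
\begin{equation}\label{eq:knu}
 |k_\nu(\cos\t)|\ls\begin{cases}0,&\t>2^{-\nu},\\ N^\l\t^{-\l},&\t\le2^{-\nu},\\
   2^{2\l\nu},&\t\le2^{-\nu-3}\text{ or }\nu=\nu_1.\end{cases}
\end{equation}

(i) Consider $K^z=(1-2^{z-1})\sum_\nu2^{\nu z}K_\nu$. By \eqref{eq:knu}, $\sum_\nu2^{-\l\nu}|k_\nu|\ls N^\l$. So
\eqref{eq:kernel} gives $\|K^z\|_{1\to\infty}\ls N^\l$ for $\operatorname{Re}z=-\l$. For $\nu<\nu_1$,
$$
 2^\nu\psi_\nu(s)=\int a(2^{-\nu}\tau)\big(\phi(\tau)-\phi(2\tau)\big)e^{\i2^{-\nu}s\tau}\dd\tau
   =c+O\big(2^{-\nu}(1+|s|)\big),
$$
where $c$ is independent of $\nu$ and $s$. Use this when $2^\nu>1+|s|$, and the decay of $\psi_\nu$ otherwise. For
$\operatorname{Re}z=1$ we find that $\sum_\nu2^{\nu z}\psi_\nu(s)$ is $O(1)$ plus $c$ times a finite geometric
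series of ratio $2^{z-1}$. Hence $\|K^z\|_{2\to2}\ls1$ on that line. Since $K^0=K/2$, Stein's interpolation
theorem gives $\|K\|_{q'\to q}\ls N^{2\l t}$ for $t=t_\l$. This is (i) for $t=t_\l$. The case $t=\frac12$
follows from \eqref{eq:kernel} and \eqref{eq:gegen}, and the rest from H\"older's inequality.

(ii) The cap $B=B(y,r)$ is $G$-invariant and $|B|\ls r^{2\l+1}$. If $2^{-\nu}\ge16r$, then \eqref{eq:kernel} and
\eqref{eq:knu} bound the kernel of $K_\nu$ on $B\times B$ by $C2^{2\l\nu}$. Consequently
\[
 \|\one_BK\one_B\|_{2\to2}\ls\sum_{2^{-\nu}<16r}2^{-\nu}+\sum_{2^{-\nu}\ge16r}2^{2\l\nu}r^{2\l+1}\ls r.\qedhere
\]
\end{proof}

An $h$-harmonic cannot be large on many shells around a fixed point, in the following sense.

\begin{lem}\label{lem:shells}
Suppose $G$ fixes $y\in\SS$. For $r=\frac12,\frac14,\ldots$ let $A_r=B(y,r)\setminus B(y,r/2)$. If
$0<t\le t_\l$ and $\alpha_r=n^{\l t}r^{1/2-(\l+1)t}$, then
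$$
   \sum_r\alpha_r^{-2}\|Y\|_{q,A_r}^2\ls\|Y\|_2^2,\qquad Y\in\CH_n,\ n\ge1 .
$$
\end{lem}

\begin{proof}
By a $TT^*$ argument and Schur's test, it suffices to prove
\begin{equation}\label{eq:offdiag}
   \|\one_{A_r}\proj_n\one_{A_{r'}}\|_{q'\to q}\ls\alpha_r\alpha_{r'}(r'/r)^{\l t},\qquad r'\le r .
\end{equation}
H\"older's inequality between Proposition \ref{prop:ST}(ii) and the case $t_\l$ of (i) gives
$\|Y\|_{q,A_r}\ls\alpha_r\|Y\|_2$. This settles $r'\ge r/2$. Let $r'\le r/4$. For $x\in A_r$, $x'\in A_{r'}$ and $w\in G$
we have $r/4\le\dist(wx,x')\le2r$. By \eqref{eq:kernel} and \eqref{eq:gegen}, the operator in \eqref{eq:offdiag}
has norm $\ls(n/r)^\l$ from $L^1$ to $L^\infty$. On $L^2$ its norm is $\ls(rr')^{1/2}$. Interpolation gives the bound
$(rr')^{1/2-t}(n/r)^{2\l t}$, which is the right side of \eqref{eq:offdiag}.
\end{proof}

\section{Reduction to stabilizers}

For $y\in\SS$ let $R_y=\{v\in R_+:v\perp y\}$, and let $G_y$ be the group generated by the $s_v$, $v\in R_y$.
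Objects attached to $G_y$ and the restriction of $\k$ carry the index $y$, as in $h_y$, $\CL_y$, $\l_y$, $D_y$,
$\s_{2,y}$, $t_{*,y}$. As $G_y$ fixes $y$,
\begin{equation}\label{eq:sub}
   \s_{1,y}=\l_y\le\s_1,\qquad D_y=2\l_y+1\le D,\qquad \s_{2,y}\le\s_2 .
\end{equation}
Only finitely many groups $G_y$ occur, so constants can be taken independent of $y$.

We call $B(y,\rho)$ \emph{regular} if $\rho\le\frac14$ and $|\la y,v\ra|\ge4\rho$ for all $v\in R_+\setminus R_y$.
Every sufficiently small cap centered at a given point is regular. If $B(y,\rho)$ is regular, the function
$g=h/h_y$ is $G_y$-invariant, and on $B(y,3\rho)$ it satisfies $g\sim g(y)$ and $|\nabla^jg|\ls\rho^{-j}g$. Also
$|B(y,\rho)|\sim g(y)^2\rho^{D_y}$. A \emph{cutoff} for $B(y,\rho)$ is a smooth function $\chi$ of $\dist(\cdot,y)$,
supported in $B(y,3\rho)$, with $|\nabla^j\chi|\ls\rho^{-j}$.

\begin{lem}\label{lem:regular}
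There are $r_0,C>0$ such that each cap of radius $r\le r_0$ lies in a regular cap of radius between $r$ and $Cr$.
\end{lem}

\begin{proof}
If $\rho$ is small and $B(y,\rho)$ is not regular, some $v\notin R_y$ has $|\la y,v\ra|<4\rho$. Then $y$ is within
$C'\rho$ of a point $y'\in\SS$ orthogonal to $R_y\cup\{v\}$. Replace the cap by $B(y',(C'+1)\rho)$. The rank
of $R_y$ increases, so the process stops after at most $d$ steps.
\end{proof}

\begin{lem}\label{lem:conj}
Let $B(y,\rho)$ be regular and put $\Omega=G\cdot B(y,3\rho)$.
\begin{enumerate}
\item[(i)] For $\varphi\in C_c^\infty(B(y,3\rho))$,
$\ \|\CL\varphi-g^{-1}\CL_y(g\varphi)\|_2\ls\rho^{-2}\|\varphi\|_2$.
\item[(ii)] For a cutoff $\chi$ and $u\in C^\infty(\SS)$,
$\ \|\CL(\chi u)-\chi\CL u+2\la\nabla\chi,\nabla u\ra\|_2\ls\rho^{-2}\|u\|_{2,\Omega}$.
\item[(iii)] For $u\in C^\infty(\SS)$ and real $n\ge1/\rho$,
$\ \|\nabla u\|_{2,B(y,2\rho)}\ls n\|u\|_{2,\Omega}+n^{-1}\|(\CL-n^2)u\|_{2,\Omega}$.
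\end{enumerate}
The lemma also holds on the circle.
\end{lem}

\begin{proof}
Let $A$ be the differential part of \eqref{eq:L}, so that
$$
  A\psi=-\Delta\psi-2\sum_v\k_v\frac{\la\nabla\psi,v\ra}{\la x,v\ra}.
$$
If $\psi\circ s_v=\psi$, then $\la\nabla\psi,v\ra$ vanishes on $v^\perp$, and the quotient is bounded by the first two
derivatives of $\psi$. If $v\notin R_y$, then $|\la x,v\ra|\ge\rho$ on $B(y,3\rho)$. It follows that
$|A_yg|\ls\rho^{-2}g$ on $B(y,3\rho)$ and that $|A\chi|\ls\rho^{-2}$.

(i) Since $h=gh_y$, we have $A_y(g\varphi)=gA\varphi+(A_yg)\varphi$. The difference terms of \eqref{eq:L} with
$v\in R_y$ commute with $g$. Each of the others has norm $\ls\rho^{-2}\|\varphi\|_2$.

(ii) The function inside the norm is
$$
 (A\chi)u+\sum_{v\notin R_y}\k_v\frac{\chi-\chi\circ s_v}{\la x,v\ra^2}\,u\circ s_v .
$$

(iii) Let $\eta$ be a $G$-invariant Lipschitz function, equal to $1$ on $B(y,2\rho)$ and to $0$ outside $\Omega$,
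with $0\le\eta\le1$ and $|\nabla\eta|\ls1/\rho$. The difference terms contribute a nonnegative amount to
$\operatorname{Re}\la\CL u,\eta^2u\ra$. Hence
$$
 \|\eta\nabla u\|_2^2\ls\|\CL u\|_{2,\Omega}\|u\|_{2,\Omega}+\rho^{-2}\|u\|^2_{2,\Omega},
$$
and it remains to write $\CL u=n^2u+(\CL-n^2)u$.
\end{proof}

\begin{lem}\label{lem:quasi}
Suppose $\|\proj_j\|_{2\to q}\ls(1+j)^b$ for all $j$, where $0\le b\le\frac12$. For $u\in C^\infty(\SS)$ and
$1/n\le\rho\le1$,
$$
   \|u\|_q\ls n^b\rho^{-1/2}\Big(\|u\|_2+\frac\rho n\|(\CL-n^2)u\|_2\Big).
$$
\end{lem}

\begin{proof}
Expand $u$ and apply the Cauchy--Schwarz inequality. What is needed is
$$
  \sum_j(1+j)^{2b}\Big(1+\frac\rho n|j(j+2\l)-n^2|\Big)^{-2}\ls\frac{n^{2b}}\rho .
$$
The terms with $j\le2n$ are $\ls n^{2b}(1+\rho|j-n|)^{-2}$. The others are $\ls n^2\rho^{-2}j^{2b-4}$.
\end{proof}

\begin{prop}\label{prop:local}
Let $B=B(y,\rho)$ be regular, $\Omega=G\cdot B(y,3\rho)$ and $n\ge1/\rho$. Suppose $\frac12\le D_yt_0\le1$ and that
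the projections of $G_y$ have norms $\ls(1+j)^{D_yt_0-1/2}$ from $L^2(h_y^2)$ to $L^{q_0}(h_y^2)$. Then for
$0\le t\le t_0$ and $u\in C^\infty(\SS)$,
$$
  \|u\|_{q,B}\ls|B|^{-t}(n\rho)^{(D_y-\frac1{2t_0})t}\Big(\|u\|_{2,\Omega}+\frac\rho n\|(\CL-n^2)u\|_{2,\Omega}\Big).
$$
In particular, if $t\le t_{\l_y}$, this holds with the exponent $\l_yt$.
\end{prop}

\begin{proof}
Let $Q$ be the last factor, and let $\chi$ be a cutoff equal to $1$ on $B$ and supported in $B(y,2\rho)$.
Multiplication by $g$ is an isometry from $L^2(h^2)$ to $L^2(h_y^2)$. By Lemma \ref{lem:conj}, the function $u_0=g\chi u$
satisfies
$$
  \|u_0\|_{L^2(h_y^2)}+\frac\rho n\|(\CL_y-n^2)u_0\|_{L^2(h_y^2)}\ls Q .
$$
Lemma \ref{lem:quasi} for $G_y$ gives
$$
 \|u\|_{q_0,B}\ls g(y)^{-2t_0}n^{D_yt_0-1/2}\rho^{-1/2}Q\sim|B|^{-t_0}(n\rho)^{D_yt_0-1/2}Q .
$$
This is the case $t=t_0$. The others follow from H\"older's inequality and $\|u\|_{2,B}\le Q$. For the last assertion
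take $t_0=t_{\l_y}$, which Proposition \ref{prop:ST} allows.
\end{proof}

\section{The upper bound}

\subsection{Groups with a fixed point}
Suppose that $G$ fixes $y\in\SS$, so that $\s_1=\l$ and $D=2\l+1$. Write $x=\cos\t\,y+\sin\t\,\omega$, with $\omega$ in
the sphere $\Sigma=\SS\cap y^\perp$. Then
$$
 \CL=-\partial_\t^2-2\l\cot\t\,\partial_\t+\frac{\CL_\Sigma}{\sin^2\t},
$$
where $\CL_\Sigma$ is the operator \eqref{eq:L} on $\Sigma$. On the $h$-harmonics of degree $\ell$ on $\Sigma$, the operator
$\Lambda=\CL_\Sigma+\l(\l-1)$ equals $\Lambda_\ell=(\ell+\l)(\ell+\l-1)\ge-\frac14$. The elements $Y$ of $\CH_n$ are given by
\begin{equation}\label{eq:sep}
  U:=\sin^\l\t\;Y=\sum_{\ell=0}^np_{n,\ell}(\t)Y_\ell(\omega),\qquad \|Y\|_2^2=\sum_\ell\|Y_\ell\|^2 .
\end{equation}
Here $Y_\ell$ is an arbitrary $h$-harmonic of degree $\ell$ on $\Sigma$, and $p_{n,\ell}$ is the multiple of
$\sin^{\ell+\l}\t\,C_{n-\ell}^{\ell+\l}(\cos\t)$ with norm $1$ in $L^2(0,\pi)$. It is even or odd about $\pi/2$
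according to the parity of $n-\ell$. With $N=n+\l$ and primes denoting $\partial_\t$,
\begin{equation}\label{eq:ode}
   U''+\Big(N^2-\frac{\Lambda}{\sin^2\t}\Big)U=0 .
\end{equation}

\begin{lem}\label{lem:radial}
Let $p=p_{n,\ell}$ and let $n$ be large.
\begin{enumerate}
\item[(i)] For $1/n\le r\le\pi/2$, $\ \int_{r/2}^rp^2\dd\t\ls r\min\{1,nr/(1+\ell)\}^2$.
\item[(ii)] There is $c_0>0$ such that $p^2+N^{-2}p'^2\sim1$ on $[1,\pi/2]$ whenever $\ell\le c_0n$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{prop:ST}(ii), $\int_0^rp^2\ls r$. For $\eta\in C_c^\infty(0,\pi)$, multiplying \eqref{eq:ode} by
$\eta^2p$ gives
\begin{equation}\label{eq:cacc}
  \frac12\int\eta^2p'^2+\Lambda_\ell\int\frac{\eta^2p^2}{\sin^2\t}\le\int(N^2\eta^2+2\eta'^2)p^2 .
\end{equation}
Taking $\eta=1$ on $[r/2,r]$, with support in $[r/4,3r/2]$, proves (i).

For (ii), fix $r_1\in(0,1)$ with $\int_0^{r_1}p^2\le\frac14$ for all $n,\ell$. Choose $c_0$ so that
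$|\Lambda_\ell|\le\frac12N^2\sin^2r_1$ for $\ell\le c_0n$. On $[r_1,\pi-r_1]$ the energy
$H=p'^2+(N^2-\Lambda_\ell\sin^{-2}\t)p^2$ satisfies $H\sim p'^2+N^2p^2$ and $|H'|\ls H$. So its values there are
comparable. They are $\gs N^2$ because this interval carries half of $\int p^2$, and $\ls N^2$ by \eqref{eq:cacc}.
\end{proof}

The following is the main step of the paper.

\begin{prop}\label{prop:pole}
If $G$ fixes a point of $\SS$, then $\|Y\|_{q_*}\ls n^{\s_2t_*}\|Y\|_2$ for $Y\in\CH_n$, $n\ge1$.
\end{prop}

\begin{proof}
If $\s_2=\l$, this is Proposition \ref{prop:ST}. So assume $\s_2<\l$, and write $q=q_*$, $t=t_*$. Then
$t<1/(2\s_2+2)$ and $Dt-\frac12=\s_2t$. We may assume that $n$ is large and, as $Y(-x)=\pm Y(x)$, work in $\t\le\pi/2$.

\smallskip\noindent{\it Step 1. Reduction to a sector.}
The stabilizer of a point $x\ne\pm y$ fixes a plane, so $\l_x\le\s_2$. Covering $\frac14\le\t\le\frac\pi2$ by finitely many
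regular caps and using Proposition \ref{prop:local} gives the required bound on that zone. On $\t\le C/n$ it follows from
$\|Y\|_\infty\ls n^\l\|Y\|_2$, since $\l-D/q=Dt-\frac12$.

By compactness, it remains to consider $\omega$ in a small regular cap $B(\omega_0,\rho)$ of $\Sigma$. Objects attached to
the stabilizer $G_0$ of $\omega_0$ carry the index $0$. Thus $\l_0\le\s_2$, $N_0=n+\l_0$, and
$t_0:=t_{\l_0}>t$. Put $g=h/h_0$ on $\Sigma$. Let $\chi,\chi_1$ be cutoffs for $B(\omega_0,\rho)$ with $\chi=1$ on this cap and
$\chi_1=1$ on the support of $\chi$.

Below, $r$ runs through the powers of $2$ in $[C_0/n,\frac12]$, where $C_0$ is a large constant. Let
$\|\cdot\|$ be the $L^2$ norm on $\Sigma$ and $\|\cdot\|_{H^s}=\|(1+\CL_\Sigma)^{s/2}\cdot\|$, both taken for $G$ or
for $G_0$ according to the function. Let $[X]_{q,r}$ be the norm in $L^q([r/2,r]\times\Sigma,\dd\t\,h_0^2\dd S)$, and set
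$$
  \beta_r(t)=r^{1/2}\big((nr)^{\l_0}/r\big)^t,\qquad c=N_0/N=1+O(1/n),\qquad \wt U(\t)=U(c\t).
$$
The $L^q$ norm of $Y$ over $\{cr/2\le\t\le cr,\ \omega\in B(\omega_0,\rho)\}$ is $\ls r^{-2\l t}[\chi g\wt U]_{q,r}$, and
$$
  r^{-2\l t}\beta_r(t)\le r^{1/2-Dt}(nr)^{\s_2t}=n^{\s_2t}.
$$
Since $q\ge2$, it suffices to prove
\begin{equation}\label{eq:goal}
   \sum_r\beta_r(t)^{-2}[\chi g\wt U]_{q,r}^2\ls\|Y\|_2^2 .
\end{equation}

If $\rho$ is small and $C_0$ is large, the set $\{r/4\le\t\le r,\ \omega\in B(\omega_0,3\rho)\}$ is covered by boundedly many regular
caps, centered on the meridian through $\omega_0$, whose radii are $\sim r$ and at least $1/n$. They have measure $\sim r^D$, and their centers have stabilizer $G_0$.
Propositions \ref{prop:local} and \ref{prop:ST}(ii) then give
\begin{equation}\label{eq:crude}
   [\chi g\wt U]_{q_0,r}\ls r^{2\l t_0}\,r^{-Dt_0}(nr)^{\l_0t_0}r^{1/2}\|Y\|_2=\beta_r(t_0)\|Y\|_2 .
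\end{equation}

\smallskip\noindent{\it Step 2. A comparison function.}
We record two facts on $\Sigma$. They hold with $\chi_1$ in place of $\chi$ as well. First, by Lemma \ref{lem:conj}(i), (ii),
\begin{equation}\label{eq:comm}
  \|\Lambda_0(\chi gf)-\chi g\Lambda f\|\ls\|f\|_{H^1},\qquad \|\Lambda_0(\chi f)-\chi\Lambda_0f\|\ls\|f\|_{H^1}.
\end{equation}
Second, $f\mapsto\chi gf$ is bounded from the $H^s$ of $G$ to that of $G_0$ for $s=0,\pm1$. Indeed, \eqref{eq:form} shows that
multiplication by a smooth function preserves $H^1$, and that the terms with $v\not\perp\omega_0$ are $O(\|f\|^2)$ when $f$ is
supported in $B(\omega_0,3\rho)$. This gives $s=1$ for the map and for its adjoint $f\mapsto\chi g^{-1}f$. The case $s=-1$
follows by duality.

Take $c_0$ as in Lemma \ref{lem:radial} for both $G$ and $G_0$. Let $\wt U^\flat$ be the part of $\wt U$ with $\ell\le c_0n$, and put
$$
   f_0=\chi_1g\,\wt U^\flat(\pi/2),\qquad f_1=N_0^{-1}\chi_1g\,(\wt U^\flat)'(\pi/2).
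$$
Let $\pi_\ell$ be the projection onto the $h_0$-harmonics of degree $\ell$ on $\Sigma$, and let $p^0_{n,\ell}$ be the radial
functions of $G_0$. Define
$$
  V=\sum_{\ell\le c_0n}p^0_{n,\ell}(\t)Z_\ell(\omega),\qquad
  Z_\ell=\begin{cases}2\pi_\ell f_0/p^0_{n,\ell}(\pi/2),&n-\ell\text{ even},\\[2pt]
       2N_0\,\pi_\ell f_1/(p^0_{n,\ell})'(\pi/2),&n-\ell\text{ odd}.\end{cases}
$$
By Lemma \ref{lem:radial}(ii) and parity, $\|Z_\ell\|\ls\|\pi_\ell f_0\|+\|\pi_\ell f_1\|$, and $\|f_0\|+\|f_1\|\ls\|Y\|_2$.
By \eqref{eq:sep}, $\sin^{-\l_0}\t\,V$ is an $h_0$-harmonic of degree $n$, with norm $\ls\|Y\|_2$. Proposition \ref{prop:ST}(i) and Lemma
\ref{lem:shells} for $G_0$ give
\begin{equation}\label{eq:V}
  [V]_{q_0,r}\ls\beta_r(t_0)\|Y\|_2,\qquad\sum_r\beta_r(t)^{-2}[V]_{q,r}^2\ls\|Y\|_2^2 .
\end{equation}
It remains to estimate $X=\chi(g\wt U-V)$, which depends linearly on $Y$.

\smallskip\noindent{\it Step 3. The difference is small in $L^2$.}
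Suppose that $\|Y\|_2=1$ and that only degrees with $J\le\ell+1<2J$ occur in \eqref{eq:sep}, where $J\ge1$. We claim that
\begin{equation}\label{eq:claim}
   [X]_{2,r}\ls r^{1/2}\min\Big\{\frac{nr}J,\frac J{nr}\Big\}.
\end{equation}
By Step 2, $\|f_0\|_{H^s}+\|f_1\|_{H^s}\ls J^s$ for $s=0,\pm1$. Lemma \ref{lem:radial}(i), applied to $\wt U$ and to $V$, gives
$[X]_{2,r}\ls r^{1/2}\min\{1,nr/J\}$. This proves \eqref{eq:claim} if $J\gs nr$. So we may assume $2J\le c_0n$, and then
$\wt U^\flat=\wt U$. The same lemma gives
\begin{equation}\label{eq:H1}
  \int_{r'/2}^{r'}\big(\|\wt U\|_{H^1}^2+\|V\|_{H^1}^2\big)\dd\t\ls r'J^2,\qquad r\le r'\le\pi/2 .
\end{equation}

The antipodal map of $\Sigma$ acts as $(-1)^\ell$ in degree $\ell$. Hence $V(\pi/2)$ is the part of degree at most $c_0n$ of
$f_0(\omega)+(-1)^nf_0(-\omega)$. The omitted part has norm $\ls J/n$, and $\chi(\omega)f_0(-\omega)=0$. The same reasoning applies to
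$V'(\pi/2)$ and $f_1$. Therefore
\begin{equation}\label{eq:data}
    \|X(\pi/2)\|+N_0^{-1}\|X'(\pi/2)\|\ls J/n .
\end{equation}
By \eqref{eq:ode}, $\wt U''+N_0^2\wt U=(1+\epsilon(\t))\sin^{-2}\t\,\Lambda\wt U$, where
$\epsilon(\t)=c^2\sin^2\t/\sin^2c\t-1=O(1/n)$. As $V$ satisfies \eqref{eq:ode} for $G_0$,
$$
   X''+\Big(N_0^2-\frac{\Lambda_0}{\sin^2\t}\Big)X=\frac F{\sin^2\t},
$$
$$
   F=\chi g\Lambda\wt U-\Lambda_0(\chi g\wt U)+\epsilon\chi g\Lambda\wt U+\Lambda_0(\chi V)-\chi\Lambda_0V .
$$
By \eqref{eq:comm} and $J\ls n$, we have $\|F\|\ls\|\wt U\|_{H^1}+\|V\|_{H^1}$. Summing \eqref{eq:H1} over dyadic intervals
gives $\int_{r/2}^{\pi/2}\t^{-2}\|F\|\dd\t\ls J/r$.

Let $\Pi$ be the spectral projection on which $|\Lambda_0|\le\frac12N_0^2\sin^2(r/2)$. On $[r/2,\pi/2]$ the energy
$$
  H=\|\Pi X'\|^2+N_0^2\|\Pi X\|^2-\sin^{-2}\t\,\la\Lambda_0\Pi X,\Pi X\ra
$$
is comparable to $\|\Pi X'\|^2+N_0^2\|\Pi X\|^2$, and
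$$
   |H'|\ls\t^{-2}\|F\|H^{1/2}+r^2\t^{-3}H .
$$
Since $\int_{r/2}^\infty r^2\t^{-3}\dd\t=2$, Gronwall's inequality and \eqref{eq:data} give $H^{1/2}\ls J/r$. Thus
$\|\Pi X\|\ls J/(nr)$ on $[r/2,r]$. Finally $\|(1-\Pi)X\|\ls(nr)^{-1}\|X\|_{H^1}$, and \eqref{eq:H1} completes the proof of
\eqref{eq:claim}.

\smallskip\noindent{\it Step 4. Summation.}
Split a general $Y$ into the orthogonal blocks $Y^J$ of Step 3, $J=1,2,4,\ldots$. Apply H\"older's inequality between
\eqref{eq:claim} and the $L^{q_0}$ bounds in \eqref{eq:crude} and \eqref{eq:V} to each block. Adding the results, we obtain
$$
  \beta_r(t)^{-1}[X]_{q,r}\ls\sum_J\min\Big\{\frac{nr}J,\frac J{nr}\Big\}^{1-t/t_0}\|Y^J\|_2 .
$$
As $t<t_0$, Schur's test shows that the sum of the squares of the left side over $r$ is $\ls\|Y\|_2^2$. Together with
\eqref{eq:V}, this proves \eqref{eq:goal}.
\end{proof}

\subsection{General groups}
We prove a local estimate, which is needed in Section 8. Its case $r=1$ is the upper bound in Theorem \ref{thm:main}.

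\begin{thm}\label{thm:local}
Let $0<r\le1$ and $l=0,1,2,\ldots$, and let $u$ be a sum of $h$-harmonics of degrees $j$ with $l\le jr<l+1$. For $2\le q\le\infty$ and
$x\in\SS$,
$$
   \|u\|_{q,B(x,r)}\ls|B(x,r)|^{-t}(1+l)^{e(t)}\|u\|_2 .
$$
\end{thm}

\begin{proof}
It suffices to treat $r\le r_0$, since a larger cap is covered by boundedly many caps of radius $r_0$. Put $n=(l+1)/r$. Then
$\|(\CL-n^2)u\|_2\ls(n/r)\|u\|_2$.

Suppose first that $t\le1/D$. By Lemma \ref{lem:regular}, $B(x,r)$ lies in a regular cap $B(y,\rho)$ with $r\le\rho\ls r$. Let
$t_0=\max\{t,t_{*,y}\}$, so that $\frac12\le D_yt_0\le1$. Apply Proposition \ref{prop:pole} and the case $q=\infty$ of Proposition
\ref{prop:ST} to $G_y$. By H\"older's inequality, they give the hypothesis of Proposition \ref{prop:local}. The resulting
exponent of $n\rho\sim1+l$ is $D_yt-\frac12$ if $t_0=t$, and $\s_{2,y}t$ otherwise. By \eqref{eq:sub}, both are at most $e(t)$.

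Next let $t_1=1/D$, so that $e(t_1)=\frac12$. If $q_1=\infty$ we are done. Otherwise cover $\SS$ by caps of radius $r$ with
bounded overlap, and use the estimate for $q_1$ on each. Lemma \ref{lem:nik} with a large $M$, together with \eqref{eq:vol}, gives
$$
  \|u\|_{\infty,B(x,r)}\ls\Big(\frac{(1+l)^D}{|B(x,r)|}\Big)^{1/q_1}|B(x,r)|^{-t_1}(1+l)^{1/2}\|u\|_2
     =|B(x,r)|^{-1/2}(1+l)^{\s_1}\|u\|_2 .
$$
This is the case $q=\infty$. Since $e$ is affine on $[t_1,\frac12]$, H\"older's inequality gives the remaining cases.
\end{proof}

\section{The lower bound}

Write $\CN_q(n)=\|\proj_n\|_{2\to q}$. Our test functions locate the degree only up to a bounded error, and the following lemma
removes that error.

\begin{lem}\label{lem:mono}
For large $n$, $\CN_q(n)\ls\CN_q(n-1)$.
\end{lem}

\begin{proof}
For $Y\in\CH_n$ we have $\sum_ix_i\CD_iY=nY+\sum_v\k_v(Y-Y\circ s_v)$. Hence
$(n-2\g)\|Y\|_q\le\sum_i\|\CD_iY\|_q$. Now $\CD_iY\in\CH_{n-1}$, and $\|\CD_iY\|_2\ls n\|Y\|_2$ by \eqref{eq:form}.
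\end{proof}

\begin{lem}\label{lem:point}
For large $n$ there are $F_1,F_2$ with $\|F_1\|_\infty\ls1$ and $\|F_2\|_2\ls1/n$ such that
\begin{equation}\label{eq:point}
    n^{\s_1}\ls\sum_{j\le2n}\frac{\|\proj_j(F_1+F_2)\|_\infty}{1+|j-n|}.
\end{equation}
\end{lem}

\begin{proof}
Write $\s=\s_1$. Choose $y$ with $\l_y=\s$, a fixed regular cap centered at $y$, and a cutoff $\chi$ equal to $1$ on it. With
$\t=\dist(\cdot,y)$, $s=n+\l+\frac12$ and the Bessel function $J_{\s-1/2}$, let
$$
   Z=(\sin\t)^{-\s}(s\t)^{1/2}J_{\s-1/2}(s\t).
$$
This function is smooth for $\t\le1$. It satisfies $|Z|\ls\t^{-\s}$ there, $Z\gs s^\s$ for $\t\le c/s$ with a small $c>0$, and
$|\nabla Z|\ls s$ on the support of $\nabla\chi$. On functions of $\t$,
$$
   \CL_y+\s^2=(\sin\t)^{-\s}\Big(-\partial_\t^2+\frac{\s(\s-1)}{\sin^2\t}\Big)(\sin\t)^{\s}.
$$
So Bessel's equation gives $|(\CL_y-s^2)Z|\ls|Z|$. Let $u=\chi Z/g$; then $\|u\|_2\ls1$. By Lemma \ref{lem:conj}(i),
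$$
  (\CL+\l^2-s^2)u=s(F_1+F_2),\qquad F_1=-2(sg)^{-1}\la\nabla\chi,\nabla Z\ra,\qquad\|F_2\|_2\ls1/s .
$$
On $\CH_j$ the operator on the left equals $(j+\l)^2-s^2$, whose modulus is $\gs(s+j)(1+|j-n|)$.

Let $B=B(y,c/s)$ and $b=\one_B/|B|$. Then $\|b\|_1=1$, $\|b\|_2\ls s^{\s+1/2}$ and $\la u,b\ra\gs s^\s$. The degrees $j>2n$
contribute $\ls s^{-1}\|b\|_2\ls s^{\s-1/2}$ to $\la u,b\ra$. The other degrees contribute at most a constant times the right side of
\eqref{eq:point}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is contained in Theorem \ref{thm:local}. For the lower bound we may assume that $n$ is large.

By the upper bound for $q=\infty$ and the Cauchy--Schwarz inequality, the terms of \eqref{eq:point} with $|j-n|>M$ add up to at most
$CM^{-1/2}n^{\s_1}$, with $C$ independent of $M$. For a large fixed $M$ it follows that
$\max_{|j-n|\le M}\CN_\infty(j)\gs n^{\s_1}$. By Lemma \ref{lem:mono}, $\CN_\infty(n-M)\gs n^{\s_1}$. Replacing $n$ by $n+M$ and using Lemma
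\ref{lem:nik}, we get
$$
   \CN_q(n)\gs n^{\s_1-D/q}=n^{Dt-1/2}.
$$

Now choose a plane $E$ with $\g(E)=\g_2$, and orthonormal coordinates in which $E$ is the $(x_1,x_2)$-plane. Take $y\in E\cap\SS$ with
$R_y=R_+\cap E^\perp$. Then $Z=(x_1+\i x_2)^n$ is an $h_y$-harmonic. Let $\chi$ be a cutoff equal to $1$ on a fixed regular cap centered at $y$, and
put $u=\chi Z/g$. On the sphere $|Z|=(1-|x'|^2)^{n/2}$, where $x'$ is the component in $E^\perp$, and $h_y$ is a homogeneous function
of $x'$ of degree $\g_2$. Therefore
$$
   \|u\|_p^p\sim\|Z\|^p_{L^p(h_y^2)}\sim n^{-\s_2},\qquad1\le p\le2 .
$$
Lemma \ref{lem:conj}(i) for $G$, together with Lemma \ref{lem:conj}(ii) and \eqref{eq:form} for $G_y$, gives
$\|(\CL-n^2)u\|_2\ls n\|u\|_2$. So for a large fixed $M$, the degrees $|j-n|\le M$ carry half of $\|u\|_2^2$. By duality and Lemma
\ref{lem:mono},
$$
  \|u\|_2\ls\max_{|j-n|\le M}\CN_q(j)\,\|u\|_{q'}\ls\CN_q(n-M)\|u\|_{q'} .
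$$
Since $\|u\|_2/\|u\|_{q'}\sim n^{\s_2t}$, we conclude that $\CN_q(n)\gs n^{\s_2t}$.
\end{proof}

\section{Restriction of the Dunkl transform}

In this section $d\ge2$, and unmarked norms are those of $L^q(\RR^d,h^2)$. We use the following facts from \cite{dJ}. The Dunkl transform
$\wh f(\xi)=c\int f(x)E_\k(x,-\i\xi)h^2(x)\dd x$ is unitary on $L^2(\RR^d,h^2)$ and bijective on the Schwartz space. It turns $\Delta_h$ into
multiplication by $-|\xi|^2$, and its kernel is bounded. Put $\beta=\frac{d-1}2+2\g-\g_1$.

\begin{proof}[Proof of Theorem \ref{thm:restriction}]
Since $\mathcal E$ maps $L^2$ to $L^\infty$, it suffices to prove boundedness for $q=2+2/\beta$, and to exclude $2\le q<2+2/\beta$.

\smallskip\noindent{\it Sufficiency.}
Let $G$ act on $\RR^{d+1}$ and fix the last coordinate. For this action
$$
  \s_1=\l=\frac{d-1}2+\g,\qquad\s_2=\frac{d-1}2+\g_1,
$$
where $\g_1$ refers to the action on $\RR^d$. So $D=d+2\g$ and $q_*=2+2/\beta$. Let $q=q_*$.

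For $w\in C_c^\infty(\RR^d)$ and large $n$, define $u(x,x_{d+1})=w(nx)$ on the upper half of $\SS^d$, and $u=0$ on the lower half. On functions of $x$ alone,
$\CL=-\Delta_h+\la x,\nabla\ra^2+2\l\la x,\nabla\ra$. By Theorem \ref{thm:main}, Lemma \ref{lem:quasi} applies to $u$ with $b=Dt-\frac12$ and
$\rho=1/(\ve n)$, where $0<\ve<1$. Multiplying by $n^{D/q}$ and letting $n\to\infty$ gives
\begin{equation}\label{eq:flat}
   \|w\|_q\ls\ve^{1/2}\|w\|_2+\ve^{-1/2}\|(\Delta_h+1)w\|_2 .
\end{equation}
By density this holds for all Schwartz functions.

Let $f\in C^\infty(\SS^{d-1})$, and let $\phi\in C_c^\infty(-1,1)$ have integral $1$. Define $w_\ve$ by
$$
  \wh w_\ve(\xi)=\ve^{-1}\phi\big((|\xi|-1)/\ve\big)f(\xi/|\xi|).
$$
By Plancherel's theorem, the right side of \eqref{eq:flat} for $w_\ve$ is $\ls\|f\|_{L^2(\SS^{d-1},h^2)}$. As $\ve\to0$, $w_\ve$ converges
pointwise to a nonzero constant multiple of $\mathcal Ef$. Fatou's lemma and density complete the proof of sufficiency.

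\smallskip\noindent{\it Necessity.}
Suppose $\mathcal E$ is bounded for some $q\ge2$. By duality and dilation, the restrictions of $\wh u$ to the spheres of radius near $1$ have
$L^2$ norm $\ls\|u\|_{q'}$. Hence, for fixed $M$ and small $\ve$,
\begin{equation}\label{eq:annulus}
    \int_{||\xi|^2-1|\le M\ve}|\wh u|^2h^2\dd\xi\ls\ve\|u\|_{q'}^2 .
\end{equation}
Choose coordinates $x=(x_1,x')$ in which the first axis $E$ has $\g(E)=\g_1$. Let $h_0$ be the weight of the roots orthogonal to $E$, and
$g=h/h_0$. With a smooth $\chi$ supported in $[-1,1]$ and equal to $1$ near $0$, put
$$
    u=g^{-1}e^{\i x_1}\chi(\ve x_1-2)\chi(\ve^{1/2}|x'|).
$$
The support of $u$ is a tube at distance $\gs1/\ve$ from the mirrors that do not contain $E$, and $g\sim\ve^{-(\g-\g_1)}$ on it. The weighted measure of
the tube is $\sim\ve^{-\beta-1}$, so $\|u\|_2/\|u\|_{q'}\sim\ve^{(\beta+1)t}$.

The computation in Lemma \ref{lem:conj}(i), carried out in $\RR^d$, gives
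$\|\Delta_hu-g^{-1}\Delta_{h_0}(gu)\|_2\ls\ve^2\|u\|_2$. Direct differentiation gives
$\|g^{-1}(\Delta_{h_0}+1)(gu)\|_2\ls\ve\|u\|_2$. Thus $\|(\Delta_h+1)u\|_2\ls\ve\|u\|_2$, and for large $M$ the left side of
\eqref{eq:annulus} is at least $\frac12\|u\|_2^2$. It follows that $\ve^{(\beta+1)t}\ls\ve^{1/2}$, that is, $q\ge2+2/\beta$.
\end{proof}

\section{Ces\`aro means}

We return to the sphere. Theorem \ref{thm:local} yields the following bound for multipliers.

\begin{lem}\label{lem:mult}
Let $m$ be rapidly decreasing. Suppose that $r=1$, or that $m$ is as in the first sentence of Lemma \ref{lem:wave}. For $2\le q\le\infty$,
$$
   \|T_m\|_{q\to q}\ls\sum_{l\ge0}(1+l)^{e(t)}\max_{l\le jr<l+1}|m(j+\l)| .
$$
\end{lem}

\begin{proof}
Call the right side $A$. Cover $\SS$ by caps $B_i$ of radius $r$ with bounded overlap. Let $\Omega_i$ be the $G$-orbit of the doubled cap if $r<1$, and
$\Omega_i=\SS$ if $r=1$. By \eqref{eq:kernel} and Lemma \ref{lem:wave}, $T_mf=T_m(\one_{\Omega_i}f)$ on $B_i$. Since $|\Omega_i|\sim|B_i|$,
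Theorem \ref{thm:local} and H\"older's inequality give
$$
   \|T_mf\|_{q,B_i}\ls A|B_i|^{-t}\|f\|_{2,\Omega_i}\ls A\|f\|_{q,\Omega_i}.
$$
The sets $\Omega_i$ have bounded overlap, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cesaro}]
By duality we may take $p=q\ge2$, and we may assume that $n$ is large.

Let $\delta>e(t)$. Take a smooth dyadic partition of unity $\{\phi_\nu\}_{\nu\ge0}$ on $[0,\infty)$, with $\phi_0$ supported in
$(-\frac12,2)$ and $\phi_\nu$ in $[2^{\nu-1},2^{\nu+1}]$ for $\nu\ge1$. Split the multiplier $A_{n-j}^\delta/A_n^\delta$ by the factors $\phi_\nu(n-j)$.

The pieces with $2^\nu>n/8$ add up to a sequence supported in $j\le n$ whose differences of order $k$ are $O(n^{-k})$. For an integer $k\ge2\l+1$
the means $S_j^k$ are positive operators that preserve constants \cite{X97,R99}, hence contractions. Summation by parts shows that this
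sequence is a uniformly bounded multiplier.

For $2^\nu\le n/8$, the $\nu$-th piece is $(2^\nu/n)^\delta m(j+\l)$, where
$$
   m(s)=b\big(2^{-\nu}(s-N)\big)+b\big(2^{-\nu}(-s-N)\big),\qquad N=n+\l,
$$
and $b$ ranges over a bounded subset of $C_c^\infty(\RR)$. Smooth cutoffs on the Fourier side give $b=\sum_{i=0}^\nu b_i$, where
$|b_i(s)|\ls2^{-iM}(1+|s|)^{-M}$ for every $M$, and the Fourier transform of $b_i$ is supported in $[-2^i,2^i]$ if $i<\nu$. Lemma \ref{lem:mult}
with $r=2^{i-\nu}$ bounds the operator that corresponds to $b_i$ by $C2^{-iM}2^i(n2^{i-\nu})^{e(t)}$. So the $\nu$-th piece has norm
$\ls(2^\nu/n)^{\delta-e(t)}$, and the sum over $\nu$ is bounded.

Conversely, suppose that the $S_n^\delta$ are uniformly bounded on $L^q$. From
$$
  \proj_j=\sum_{i\le j}A_{j-i}^{-\delta-2}A_i^\delta S_i^\delta,\qquad \sum_i|A_i^{-\delta-2}|<\infty,
$$
we get $\|\proj_j\|_{q\to q}\ls(1+j)^\delta$. For the functions of Lemma \ref{lem:point} and $j\le2n$, Lemma \ref{lem:nik} gives
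$\|\proj_jF_1\|_\infty\ls n^{D/q+\delta}$, and Theorem \ref{thm:main} gives $\|\proj_jF_2\|_\infty\ls n^{\s_1-1}$. By \eqref{eq:point},
$$
   n^{\s_1}\ls\big(n^{D/q+\delta}+n^{\s_1-1}\big)\log n .
$$
Therefore $\delta\ge\s_1-D/q=(2\s_1+1)t-\frac12$.
\end{proof}

\end{document}
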